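\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,float,algorithm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tF}{{\rm F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\I}{\mathbf{I}}
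\newcommand{\J}{\mathbf{J}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\bPi}{\mathbf{\Pi}}
\newcommand{\bSig}{\mathbf{\Sigma}}

\title{Minimax Density Estimation for High-Dimensional Gaussian Mixtures\\ in Time Polynomial in the Number of Components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies density estimation for a mixture of $k$ Gaussians with identity covariance in $\R^d$. The centers lie in a ball of fixed radius, and nothing is assumed about their separation or weights. Existing estimators with the optimal rate run in polynomial time only for fixed $k$, and those that are polynomial in $k$ are not known to have the optimal rate. We construct an estimator with squared Hellinger risk $O\{(kd+k^3n^{o(1)})/n\}$ that takes $O(n^3\log^3 n)$ arithmetic operations, whatever the value of $k$. It keeps the moment tensors of the mixing distribution in factored form and corrects a spectral initialization by one gradient step in each factor. A deterministic analysis shows that positivity of the mixing distribution can replace the signal strength condition usually required by such methods. We then prove a matching lower bound: the estimator attains the minimax rate $\min\{kd/n,\sqrt{d/n}\}$ whenever $n\ge d\ge \min\{k^2,n/d\}\,n^{\delta}$ for a fixed $\delta>0$. For $d\le n\le d^{2-\delta}$ this covers every $k$, as well as arbitrary mixing distributions on the ball. Finally, we give low-degree evidence that the restriction on the radius cannot be dropped.
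\end{abstract}

\section{Introduction}

Gaussian mixtures are the standard model for data drawn from several unlabeled populations. Often both the dimension and the number of populations are large, and the components overlap too much to be told apart. The density can still be estimated in this situation. It is determined by the moment tensors of the mixing distribution, which are very large but have low rank. The difficulty is to exploit this structure without losing either statistical accuracy or computational efficiency.

\subsection{Density Estimation with Many Components}

Suppose we observe independent copies of
\begin{equation}\label{eq:model}
X=\theta+Z,\qquad \theta\sim\Gamma,\quad Z\sim N(0,\I_d),
\end{equation}
where $\theta$ and $Z$ are independent and $\Gamma$ has at most $k$ atoms in a ball of radius $R$. The goal is to estimate the density $f_\Gamma$ of $X$ in Hellinger distance $H$.

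For fixed $k$ and $R$, Doss, Wu, Yang and Zhou \cite{DWYZ} showed that the minimax risk in $H^2$ is of order $d/n$, and asked for a polynomial-time algorithm with this rate. Two partial answers are available.
\begin{itemize}
\item \emph{Optimal rate for fixed $k$.} He and Cheng \cite{HC} attain $C_kd/n$ with a proper estimator. Their last step is an exhaustive search whose dimension depends on $k$.
\item \emph{Polynomial time in $k$.} Diakonikolas and Kane \cite{DK24} and Do and Dao \cite{DD} learn the density with a number of samples and operations polynomial in $k$. These guarantees do not give the minimax rate.
\end{itemize}
We show that the two properties can be had together in high dimension. Informally, our estimator satisfies
\begin{equation}\label{eq:informal}
\E H^2(\hat f,f_\Gamma)\le C_R\,\frac{kd}{n}+\frac{k^3\,n^{o(1)}}{n},
\end{equation}
and its running time is a fixed polynomial in $n$. The first term carries no logarithm, and its constant does not depend on $k$. Table \ref{tab} compares the guarantees.

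\begin{table}[ht]
\centering\small
\begin{tabular}{c|c|c|c}
\hline
Method & Bound on $H^2$ & Running time & Proper\\ \hline
Pairwise tests \cite{DWYZ} & $\{k^4d+(2k)^{2k+2}\}/n$ & not polynomial & yes\\
Projection \cite{DWYZ} & $C_k\sqrt{d/n}$ & $n^{O(k)}$ & yes\\
He and Cheng \cite{HC} & $C_k\,d/n$ & polynomial for fixed $k$ & yes\\
Implicit moments \cite{DK24} & polynomial sample size & polynomial in $d,k$, accuracy & no\\
This paper & $(kd+k^3n^{o(1)})/n$ & $O(n^3\log^3n)$ & no\\ \hline
\end{tabular}
\caption{Density estimation for $k$ components with centers in a ball of fixed radius. A proper estimator is itself a mixture of $k$ Gaussians.}
\label{tab}
\end{table}

Our starting point is the framework of Han, Willett and Zhang \cite{HWZ} for low-rank tensor estimation. They write the tensor in terms of its factors, initialize these spectrally, and then take gradient steps on the factors. Two facts make their method optimal. First, the gradient in one factor is contracted against all the others, so it sees the noise only through a low-dimensional quantity $\xi$. Second, the error splits into one term per factor and a quadratic remainder.

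Their theorem cannot be applied to \eqref{eq:model}, for two reasons. It absorbs the remainder through a lower bound on the smallest singular value, and overlapping components provide no such bound. Also, we need tensors of order up to about $\log n/\log\log n$, for which a Tucker core is too large to store. We solve the second problem with a tensor-train factorization. For the first, we use that $\Gamma$ is a positive measure. By the Cauchy--Schwarz inequality, the remainder in a moment of any order is then bounded by residuals of positive semidefinite moment matrices. The initialization controls these residuals without a spectral gap.

\subsection{Related Literature}

Projection onto the leading principal components goes back to Vempala and Wang \cite{VW}. For arbitrary centers, Acharya et al.\ \cite{AJOS} combined it with a grid search. They reach total variation $\epsilon$ from $\tilde O(dk^9/\epsilon^4)$ samples in time exponential in $k^2$. Ashtiani et al.\ \cite{Ash} showed that $\tilde O(kd/\epsilon^2)$ samples suffice if computation is ignored. Quasi-polynomial algorithms appear in \cite{DK20,GKL}. For general mixing distributions, the greedy estimator of Li and Barron \cite{LB} has good rates, but each of its steps is a non-convex optimization.

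The closest results are \cite{HC,DK24,DD}. Do and Dao describe their jointly polynomial guarantee and the sharp fixed-$k$ guarantee of \cite{HC} as complementary. To our knowledge, no earlier estimator has both properties.

Several of our ingredients come from earlier work. The nested subspaces used for initialization are those of Li and Liu \cite{LL} and of \cite{DK24}. The correction has the form of the tangent-space projection for tensor trains \cite{Ose,LOV}. He and Cheng \cite{HC} observed that moment terms with exactly one direction missed by the principal components can be recovered from vector-valued contractions. Step 3 of our Algorithm \ref{alg:high} is a version of that idea, carried out by reduced-rank regression \cite{BSW} on $O(k\log n)$ estimated features. What is new here is the gap-free bound for the corrected tensor train (Theorem \ref{thm:det}) and the resulting guarantee \eqref{eq:informal}.

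\subsection{Organization of the Paper}

Section \ref{sec:model} fixes notation and relates the density to moment tensors. Section \ref{sec:grad} describes the gradient correction and analyzes it deterministically. Section \ref{sec:app} applies it to Gaussian mixtures and gives upper and lower bounds. Section \ref{sec:limit} concerns a growing radius, and Section \ref{sec:disc} lists what remains open. Implementation details and all proofs are in the appendices.

\section{Gaussian Location Mixture Model}\label{sec:model}

\subsection{Notation and Preliminaries}

Fix $R\ge1$. Let $\cG_{k,d}$ be the set of distributions with at most $k$ atoms in $\{\theta\in\R^d:|\theta|\le R\}$. We allow $k=\infty$, meaning all distributions on this ball. Bold letters are matrices. Calligraphic letters are tensors, which we identify with vectors when convenient. We write $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_\tF$ for the Euclidean, spectral and Frobenius norms. The $j$th largest eigenvalue is $\lambda_j(\cdot)$, taken to be zero if $j$ exceeds the dimension.

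The standard normal density in any dimension is $\phi$, and $\|\cdot\|_{L^q}$ is the norm of $L^q(\phi)$. We set $H^2(f,g)=\int(\sqrt f-\sqrt g)^2$. The symbol $\E_\Gamma$ averages over $\theta\sim\Gamma$ with everything else held fixed.

Constants $C,c>0$ depend only on $R$. The letter $\eta$ stands for any quantity bounded by $C\exp(C\log n/\log\log n)$, so $\eta=n^{o(1)}$. All three may change from line to line. Let $K\ge1$ be the smallest integer such that $\sum_{\ell>K}(4R^2)^\ell/\ell!\le1/n$, and put
\[
\Lambda=\exp\big(R^2/2+R\sqrt{6\log n}\big).
\]
Since $K\le C\log n/\log\log n$, each of $C^K$, $\Lambda$ and $\log n$ is of the form $\eta$.

Let $\cH_\ell(x)$ be the Hermite tensor of order $\ell$. We use the standard facts \cite{Jan}
\begin{equation}\label{eq:herm}
\E\cH_\ell(\theta+Z)=\theta^{\otimes\ell},\qquad
e^{\langle\theta,x\rangle-|\theta|^2/2}=\sum_{\ell\ge0}\frac{\langle\theta^{\otimes\ell},\cH_\ell(x)\rangle}{\ell!},\qquad
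\|\langle\cT,\cH_\ell\rangle\|_{L^2}^2\le\ell!\,\|\cT\|_\tF^2 .
\end{equation}
We also use hypercontractivity: a polynomial $p$ of degree at most $\ell$ satisfies
\begin{equation}\label{eq:hyper}
\|p\|_{L^q}\le(q-1)^{\ell/2}\|p\|_{L^2},\qquad q\ge2 .
\end{equation}
By Minkowski's inequality, \eqref{eq:hyper} also holds for vector-valued $p$.

\subsection{Moment Tensors}

Let $\cM_\ell=\E_\Gamma\theta^{\otimes\ell}$ and $\bar\theta=\cM_1$. By \eqref{eq:herm}, the likelihood ratio $F=f_\Gamma/\phi$ is
\begin{equation}\label{eq:F}
F(x)=\sum_{\ell\ge0}\langle\cM_\ell,\cH_\ell(x)\rangle/\ell! .
\end{equation}
Jensen's inequality gives two lower bounds,
\begin{equation}\label{eq:jensen}
F(x)\ge e^{\langle\bar\theta,x\rangle-R^2/2},\qquad f_\Gamma(x)\ge e^{-R^2/2}\phi(x-\bar\theta).
\end{equation}

To avoid forming Hermite tensors, we use the familiar device of splitting a Gaussian observation. Given $x$ and independent standard normal vectors $g=(g_1,\dots,g_\ell)$ with average $\bar g$, define $\ell$ \emph{copies} of $x$ and their product by
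\[
z_j=x+\sqrt\ell\,(g_j-\bar g),\qquad \cZ_\ell(x,g)=z_1\otimes\cdots\otimes z_\ell .
\]
If $x=\theta+Z$, a covariance calculation shows that, given $\theta$, the copies are independent $N(\theta,\ell\,\I)$. Hence
\begin{equation}\label{eq:split}
\E(\cZ_\ell\mid\theta)=\theta^{\otimes\ell},\qquad
\E(\cZ_\ell\cZ_\ell^\top\mid\theta)=(\ell\,\I+\theta\theta^\top)^{\otimes\ell}\preceq e^{R^2+\ell}\,\ell!\;\I .
\end{equation}
A polynomial is determined by its convolution with $\phi$, so $\E_g\cZ_\ell(x,g)=\cH_\ell(x)$. Let $\bar\cH_\ell(x)$ be the average of $\cZ_\ell(x,g)$ over $n$ independent \emph{seeds} $g$, and let $\bar\cH_0=1$. The seeds are drawn once, independently for each $\ell$, and the same seeds are used for all $x$.

\section{Gradient Correction of a Tensor Train}\label{sec:grad}

In this section $\Gamma$ is a distribution on the ball of radius $R$ in $\R^s$, and $r\ge1$ is a working rank. Nothing is random.

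\subsection{Initialization and Gradient Step}

We build matrices $\Q_j$ with $s^j$ rows and at most $r$ orthonormal columns, starting from $\Q_0=1$. Given $\Q_{j-1}$, put
\[
u_j=(\Q_{j-1}\otimes\I_s)^\top\theta^{\otimes j},\qquad \A_j=\E_\Gamma u_ju_j^\top .
\]
Let $\hat\A_j$ be a symmetric estimate of $\A_j$. Let the \emph{factor} $\bC_j$ consist of orthonormal eigenvectors for the $r$ largest eigenvalues of $\hat\A_j$, or of all eigenvectors if there are fewer than $r$. Set
\begin{equation}\label{eq:frames}
\Q_j=(\Q_{j-1}\otimes\I_s)\bC_j,\qquad \bPi_j=\Q_j\Q_j^\top,\qquad \D_j=\bPi_{j-1}\otimes\I_s-\bPi_j .
\end{equation}
The range of $\bPi_j$ lies in that of $\bPi_{j-1}\otimes\I_s$, so $\D_j$ is an orthogonal projection.

Now let $\cY_\ell$ be an estimate of $\cM_\ell$, and consider the loss $L(\cT)=\frac12\|\cT-\cY_\ell\|_\tF^2$. The initialization is $\cT^{(0)}=\bPi_\ell\cY_\ell$. The directions that move the $j$th factor, with the remaining $\ell-j$ modes contracted against $\Q_{\ell-j}$, form the range of $\D_j\otimes\bPi_{\ell-j}$. We take one gradient step in all of these directions:
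\begin{equation}\label{eq:step}
\hat\cM_\ell=\cT^{(0)}-\sum_{j=1}^\ell(\D_j\otimes\bPi_{\ell-j})\nabla L(\cT^{(0)})=\bP_\ell\cY_\ell,
\qquad \bP_\ell=\bPi_\ell+\sum_{j=1}^\ell\D_j\otimes\bPi_{\ell-j}.
\end{equation}
Appendix \ref{app:det} shows that $\bP_\ell$ is an orthogonal projection of rank at most $r+\ell r^2s$.

\subsection{Theoretical Analysis}

We measure the noise in the gradient and in the initialization by
\[
\xi_\ell=\|\bP_\ell\nabla L(\cM_\ell)\|_\tF,\qquad \varepsilon=\max_{1\le j\le K}\|\hat\A_j-\A_j\|/j! .
\]
The first is the counterpart of the quantity $\xi$ in \cite{HWZ}.

\begin{Theorem}[Deterministic Error Bound]\label{thm:det}
Let $1\le\ell\le K$.
\begin{enumerate}
\item[(a)] If $\Gamma$ has at most $r$ atoms, then
\[
\E_\Gamma\|(\I-\bPi_\ell)\theta^{\otimes\ell}\|_\tF^2\le2e^{R^2}r\varepsilon\,\ell!,\qquad
\|\hat\cM_\ell-\cM_\ell\|_\tF^2\le\xi_\ell^2+4e^{R^2}r\varepsilon^2\,\ell\cdot\ell! .
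\]
\item[(b)] For any $\Gamma$, $\ \|\hat\cM_\ell-\cM_\ell\|_\tF^2\le\xi_\ell^2+\ell R^{2\ell}/r+2e^{R^2}\varepsilon\,\ell!$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
The theorem involves no singular value, separation or minimal weight. In our application $\varepsilon$ scales as $n^{-1/2}$. The first bound in (a) shows what the initialization alone delivers, namely a squared error linear in $\varepsilon$. The gradient step makes it quadratic, which is the parametric order.
\end{Remark}

\subsection{Proof Sketch of Main Results}

Let $\cE_j=\D_j\theta^{\otimes j}$ be the part of an atom's tensor power that is lost at factor $j$, and let $\cR_j=(\I-\bPi_j)\theta^{\otimes j}$ be the total lost up to order $j$. The initialization misses $\sum_j\E_\Gamma(\cE_j\otimes\theta^{\otimes(\ell-j)})$, which is linear in these residuals. After the gradient step, only
\[
(\I-\bP_\ell)\cM_\ell=\sum_{j=1}^\ell\E_\Gamma(\cE_j\otimes\cR_{\ell-j})
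\]
is missed, and every term is a product of two residuals. The Cauchy--Schwarz inequality bounds it by their second moments. The second moment of $\cE_j$ is the part of the positive semidefinite matrix $\A_j$ outside the leading eigenspace of $\hat\A_j$. If $\A_j$ has rank at most $r$, this part has norm at most $2\|\hat\A_j-\A_j\|$, whatever the spectrum.

\section{Applications to Gaussian Mixtures}\label{sec:app}

To lighten the notation, we suppose that $6n$ observations are available. This affects only the constants. We assume $d\le n$, $r^3\le n$, and that $n$ exceeds a constant depending on $R$. Otherwise the bounds below are trivial, and the estimator returns $\phi$.

\subsection{Mixtures in Low Dimension}

We first treat dimension $s\le2r$. Algorithm \ref{alg:low} estimates the likelihood ratio \eqref{eq:F}. It also returns a feature map $\psi$ that is needed later.

\begin{algorithm}[H]
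\caption{Corrected Tensor Train}\label{alg:low}
\textbf{Input:} $2n$ points in $\R^s$, rank $r$.
\begin{enumerate}
\item Divide $n$ of the points into $K$ blocks of size $n'=\lfloor n/K\rfloor$. For $j=1,\dots,K$, split each point of block $j$ into $2j$ copies and form
\[
\alpha=(\Q_{j-1}\otimes\I_s)^\top(z_1\otimes\cdots\otimes z_j),\qquad
\beta=(\Q_{j-1}\otimes\I_s)^\top(z_{j+1}\otimes\cdots\otimes z_{2j}).
\]
Let $\hat\A_j$ be the block average of $(\alpha\beta^\top+\beta\alpha^\top)/2$, and define $\Q_j$ by \eqref{eq:frames}.
\item For $1\le\ell\le K$, let $\cY_\ell$ be the average of $\cZ_\ell$ over the other $n$ points, with independent splits. Set $\hat\cM_\ell=\bP_\ell\cY_\ell$.
\item Draw fresh seeds and set $\tilde F=1+\sum_{\ell=1}^K\langle\hat\cM_\ell,\bar\cH_\ell\rangle/\ell!$.
\end{enumerate}
\textbf{Output:} $\hat F=\min\{\max\{\tilde F,\Lambda^{-1}\},\Lambda\}$ and $\psi(x)=\big(\Q_\ell^\top\bar\cH_\ell(x)\big)_{0\le\ell\le K}\big/\hat F(x)$.
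\end{algorithm}

\begin{Theorem}\label{thm:low}
Let $s\le2r$, and let $\hat f$ be the density proportional to $\hat F\phi$. Both $\E\|\tilde F-F\|_{L^4}^2$ and $\E H^2(\hat f,f_\Gamma)$ are at most $\eta r^3/n$ if $\Gamma\in\cG_{r,s}$, and at most $C/r+\eta r^3/n$ if $\Gamma\in\cG_{\infty,s}$.
\end{Theorem}

\subsection{Mixtures in High Dimension}

It remains to find a subspace of dimension $2r$ that loses only $O(rd/n)$. The principal components $\U$ serve as the initialization. We then refit the $d$-dimensional factor, holding the low-dimensional part fixed.

\begin{algorithm}[H]
\caption{High-Dimensional Density Estimation}\label{alg:high}
\textbf{Input:} $6n$ points in $\R^d$, rank $r$. Each step uses its own points.
\begin{enumerate}
\item From $n$ points, compute the leading $\min\{r,d\}$ eigenvectors $\U$ of $n^{-1}\sum_tX_tX_t^\top$.
\item Run Algorithm \ref{alg:low} on $2n$ points $\U^\top X_t$ to obtain $\psi$.
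\item For $n$ points, set $x_t=\U^\top X_t$ and $y_t=(\I-\U\U^\top)X_t$. Let $\mathbf{\Psi}$ and $\Y$ have rows $\psi(x_t)^\top$ and $y_t^\top$, and let $\J$ be the projection onto the column space of $\mathbf{\Psi}$. Let $\W$ consist of the leading $\min\{r,d\}$ right singular vectors of $\J\Y$. Let $\V$ be an orthonormal basis for the span of the columns of $\U$ and $\W$.
\item Run Algorithm \ref{alg:low} on $2n$ points $\V^\top X_t$ to obtain $\hat F$.
\end{enumerate}
\textbf{Output:} the density $\hat f(x)$ proportional to $\hat F(\V^\top x)\phi(x)$.
\end{algorithm}

\begin{Theorem}[Upper Bound]\label{thm:high}
The output of Algorithm \ref{alg:high} satisfies
\begin{enumerate}
\item[(a)] $\E H^2(\hat f,f_\Gamma)\le Crd/n+\eta r^3/n$ for every $\Gamma\in\cG_{r,d}$;
\item[(b)] $\E H^2(\hat f,f_\Gamma)\le C/r+Crd/n+\eta r^3/n$ for every $\Gamma\in\cG_{\infty,d}$.
\end{enumerate}
The algorithm takes $O(nd^2+n^2r^3\log^3n)=O(n^3\log^3n)$ arithmetic operations. One can sample from $\hat f$ exactly in expected polynomial time, and evaluate it to any inverse polynomial relative error in randomized polynomial time.
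\end{Theorem}

\begin{Remark}
The division by $\hat F$ in the definition of $\psi$ is what keeps the leading term free of a factor $\eta$. It lets the features approximate the regression function of $y_t$ on $x_t$, so that Step 3 is a least squares problem with noise of constant size.
\end{Remark}

The next result shows that the leading term cannot be improved. Earlier lower bounds of order $kd/n$, such as \cite{AJOS}, allow the radius to grow.

\begin{Theorem}[Lower Bound]\label{thm:lower}
If $r\le k$, $2r\le d$ and $r^2d\le n$, then
$\inf_{\hat f}\sup_{\Gamma\in\cG_{k,d}}\E H^2(\hat f,f_\Gamma)\ge c\,rd/n$.
\end{Theorem}

\begin{Corollary}[Minimax Rate]\label{cor}
Fix $\delta>0$. Let $1\le k\le\infty$, $d\le n$ and $r=\min\{k,\lfloor\sqrt{n/d}\rfloor\}$, and suppose $d\ge r^2n^\delta$. Then, up to constants depending only on $R$ and $\delta$,
\[
\inf_{\hat f}\sup_{\Gamma\in\cG_{k,d}}\E H^2(\hat f,f_\Gamma)\asymp\min\Big\{\frac{kd}{n},\sqrt{\frac dn}\Big\},
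\]
and Algorithm \ref{alg:high} attains this rate. If $n^{1+\delta}\le d^2$, the condition on $d$ holds for every $k$.
\end{Corollary}

\section{A Computational Limit for Growing Radius}\label{sec:limit}

Suppose now that $k=3$ and the radius is $R_n=\sqrt{2\log n}$. Selecting from a net of the parameter space, for example as in \cite{BB}, gives risk $O(d\log n/n)$ in exponential time. The following example suggests that efficient estimators are far from this rate.

Let $d=\lfloor n^\gamma\rfloor$ with $\gamma\in(0,1)$ fixed, and let $w=R_n^{-3}\sqrt{d/n}$. For $v$ uniform on $\{\pm d^{-1/2}\}^d$, define
\[
f_v=(1-w)\phi+\tfrac w2\,\phi(\cdot-R_nv)+\tfrac w2\,\phi(\cdot+R_nv).
\]
Let $\mathbb P$ be the law of $n$ draws from $f_v$, and let $\mathbb Q$ be the law of $n$ draws from $\phi$.

\begin{Proposition}\label{prop:ld}
For large $n$, $H^2(f_v,\phi)\ge w/5$. On the other hand, uniformly over polynomials $p$ of degree at most $d/R_n^6$,
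\[
|\E_{\mathbb P}\,p-\E_{\mathbb Q}\,p|\le o(1)\sqrt{{\rm Var}_{\mathbb Q}(p)} .
\]
\end{Proposition}

An estimator with risk $o(w)$ and a computable density would distinguish $\mathbb P$ from $\mathbb Q$. Indeed, one can estimate $H^2(\hat f,\phi)=2-2\int\sqrt{\hat f/\phi}\,\phi$ from $n^2$ Monte Carlo draws and compare it with $w/20$. The low-degree heuristic \cite{KWB} therefore predicts that no polynomial-time estimator improves on $\sqrt{d/n}$ by more than a logarithmic factor at this radius. This is evidence rather than a proof of hardness, and no other result in the paper relies on it.

\section{Discussions}\label{sec:disc}

We have shown that, in high dimension, the minimax rate for Gaussian location mixtures can be attained in time polynomial in the number of components. The gradient method of \cite{HWZ} carries over to moment tensors of growing order, with positivity in place of signal strength.

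Two limitations remain. First, the term $r^3n^{o(1)}/n$ dominates when $d$ is below $r^2n^{o(1)}$. In that range we do not claim optimality, and for fixed $k$ and very small $d$ the bound of \cite{HC} is better. The factor $r^3$ is the size of one tensor-train factor, and we do not know how far it can be reduced in polynomial time. Second, our estimator is a density, but not itself a Gaussian mixture.

\appendix

\section{Implementation of the Algorithms}\label{app:impl}

We count real arithmetic operations and Gaussian draws, and charge the usual cubic cost for a matrix decomposition. Only the factors $\bC_j$ are stored. For a product $z_1\otimes\cdots\otimes z_\ell$, the vectors $c_j=\Q_j^\top(z_1\otimes\cdots\otimes z_j)$ satisfy
\[
c_0=1,\qquad c_j=\bC_j^\top(c_{j-1}\otimes z_j).
\]
Its image under $\bP_\ell$ is represented by $c_\ell$ together with the $\ell$ vectors
\[
\big\{(\I-\bC_j\bC_j^\top)(c_{j-1}\otimes z_j)\big\}\otimes\Q_{\ell-j}^\top(z_{j+1}\otimes\cdots\otimes z_\ell),\qquad 1\le j\le\ell .
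\]
This representation is linear, preserves inner products on the range of $\bP_\ell$, and costs $O(\ell^2r^3)$ operations. Both $\cY_\ell$ and $\bar\cH_\ell(x)$ are averages of $n$ such products. Hence one evaluation of $\hat F$ or $\psi$ costs $O(nr^3K^3)$.

Step 1 of Algorithm \ref{alg:low} costs $O(nKr^4+Kr^6)$. Algorithm \ref{alg:high} evaluates $\psi$ at $n$ points, and its remaining linear algebra costs $O(nd^2+nr^2K^2+ndrK)$. Since $r^3\le n$ and $d\le n$, the total is as stated in Theorem \ref{thm:high}.

To sample from $\hat f$, draw $x\sim\phi$ and accept it with probability $\hat F(\V^\top x)/\Lambda\ge\Lambda^{-2}$. The normalizing constant $\int\hat F\phi$ is obtained to relative error $u$, with probability $0.99$, from $O(\Lambda^4/u^2)$ Monte Carlo draws.

\section{Proof of Theorem \ref{thm:det}}\label{app:det}

\noindent\textbf{Step 1} (Orthogonal decomposition). The projections $\bPi_j\otimes\I_s^{\otimes(\ell-j)}$, $0\le j\le\ell$, decrease from $\I$ to $\bPi_\ell$. Their successive differences are $\D_j\otimes\I_s^{\otimes(\ell-j)}$. These are mutually orthogonal, are orthogonal to $\bPi_\ell$, and sum to $\I-\bPi_\ell$. It follows that $\bP_\ell$ is an orthogonal projection of rank at most $r+\ell r^2s$, that the second equality in \eqref{eq:step} holds, and that
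\[
\I-\bP_\ell=\sum_{j=1}^\ell\D_j\otimes(\I-\bPi_{\ell-j}).
\]
Recall that $\cE_j=\D_j\theta^{\otimes j}$ and $\cR_j=(\I-\bPi_j)\theta^{\otimes j}$. By orthogonality and Lemma \ref{lem:lin}(b),
\begin{align}
\|\cR_\ell\|_\tF^2&=\sum_{j=1}^\ell\|\cE_j\|_\tF^2\,|\theta|^{2(\ell-j)},\label{eq:R}\\
\|\hat\cM_\ell-\cM_\ell\|_\tF^2&=\xi_\ell^2+\sum_{j=1}^\ell\|\E_\Gamma(\cE_j\otimes\cR_{\ell-j})\|_\tF^2
\le\xi_\ell^2+\sum_{j=1}^\ell\|\E_\Gamma\cE_j\cE_j^\top\|\;\E_\Gamma\|\cR_{\ell-j}\|_\tF^2 .\label{eq:pyth}
\end{align}

\noindent\textbf{Step 2} (Residual of one factor). By \eqref{eq:frames}, $\cE_j=(\Q_{j-1}\otimes\I_s)(\I-\bC_j\bC_j^\top)u_j$. Lemma \ref{lem:lin}(a) therefore gives
\begin{equation}\label{eq:E}
\|\E_\Gamma\cE_j\cE_j^\top\|\le\lambda_{r+1}(\A_j)+2\varepsilon\,j! .
\end{equation}
We also record that $j!\,(\ell-j)!\le\ell!$, which implies
\begin{equation}\label{eq:fact}
\sum_{j=1}^\ell j!\,R^{2(\ell-j)}\le e^{R^2}\ell! .
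\end{equation}

\noindent\textbf{Step 3} (Conclusion). Suppose $\Gamma$ has at most $r$ atoms. Then $\A_j$ and $\E_\Gamma\cE_j\cE_j^\top$ have rank at most $r$. By \eqref{eq:E}, the latter has norm at most $2\varepsilon j!$ and trace at most $2r\varepsilon j!$. Now \eqref{eq:R} and \eqref{eq:fact} give the first bound in (a). Since $\cR_0=0$, each term of the last sum in \eqref{eq:pyth} is then at most $4e^{R^2}r\varepsilon^2j!(\ell-j)!$. This gives the second bound.

For general $\Gamma$, we have ${\rm tr}\,\A_j\le R^{2j}$, so $\lambda_{r+1}(\A_j)\le R^{2j}/r$. Also $\|\cR_{\ell-j}\|_\tF^2\le R^{2(\ell-j)}$. Part (b) follows from \eqref{eq:pyth}, \eqref{eq:E} and \eqref{eq:fact}. \qed

\section{Proofs of Other Theorems}

\subsection{Proof of Theorem \ref{thm:low}}

The tensor $\cY_\ell$ is independent of $\bP_\ell$, whose rank is at most $(1+2\ell)r^3$. By \eqref{eq:split},
\[
\E\xi_\ell^2\le(1+2\ell)r^3e^{R^2+\ell}\,\ell!/n\le\eta r^3\ell!/n .
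\]
Lemma \ref{lem:noise} gives $\E\varepsilon^2\le\eta r^2/n$. Put $\Delta=\sum_{\ell=1}^K4^\ell\|\hat\cM_\ell-\cM_\ell\|_\tF^2/\ell!$.

If $\Gamma$ has at most $r$ atoms, Theorem \ref{thm:det}(a) gives $\E\Delta\le\eta r^3/n$. In general, Theorem \ref{thm:det}(b) gives
\[
\E\Delta\le\frac{\eta r^3}n+\frac1r\sum_{\ell\ge1}\frac{\ell(4R^2)^\ell}{\ell!}+\frac{\eta r}{\sqrt n}\le\frac Cr+\frac{\eta r^3}n,
\]
where we used $\eta r/\sqrt n\le1/r+\eta^2r^3/n$. Lemma \ref{lem:synth} turns these into the bounds on $\E\|\tilde F-F\|_{L^4}^2$. Lemma \ref{lem:tail} then gives the Hellinger bounds. \qed

\subsection{Proof of Theorem \ref{thm:high}}

The computational claims were proved in Appendix \ref{app:impl}. Write
\[
a=\U^\top\theta,\qquad b=(\I-\U\U^\top)\theta,\qquad \bSig=\E_\Gamma bb^\top .
\]
Let $q$ be the density of $x=\U^\top X$ for a new observation, and let $m(x)=\E(b\mid x)$, both with $\U$ held fixed. Let $f_\V$ be the mixture density with centers $\V\V^\top\theta$.

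\medskip\noindent\textbf{Step 1} (Initialization). Put $\tau=\|n^{-1}\sum_tX_tX_t^\top-\I-\cM_2\|$. The $X_t$ are sub-Gaussian with norm at most $C$, and $d\le n$. The standard bound for empirical second moment matrices \cite[Remark 5.40]{Ver} gives $\E\tau^2\le Cd/n$. By Lemma \ref{lem:lin}(a),
\begin{equation}\label{eq:Sigma}
\|\bSig\|\le\lambda_{r+1}(\cM_2)+2\tau .
\end{equation}

\noindent\textbf{Step 2} (Reduction to the subspace). The last $2n$ points are independent of $\V$, which has at most $2r$ columns. The densities $\hat f$ and $f_\V$ have the same standard normal factor orthogonal to $\V$. Hence Theorem \ref{thm:low} bounds $\E H^2(\hat f,f_\V)$, and it remains to bound $\E H^2(f_\V,f_\Gamma)$.

For general $\Gamma$, we have $\|\bSig\|_\tF^2\le R^2\|\bSig\|$ and $\lambda_{r+1}(\cM_2)\le R^2/r$. Lemma \ref{lem:proj} and \eqref{eq:Sigma} give
\[
\E H^2(f_\V,f_\Gamma)\le C\,\E\|\bSig\|\le C\big(1/r+\sqrt{d/n}\big)\le C(1/r+rd/n).
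\]
This proves (b).

From now on $\Gamma$ has at most $r$ atoms. Then $\|\bSig\|\le2\tau$ and $\E\|\bSig\|_\tF^2\le4r\,\E\tau^2\le Crd/n$. The columns of $\W$ lie in the range of $\V$. By Lemma \ref{lem:proj}, it therefore suffices to prove
\begin{equation}\label{eq:goal}
\E\int|(\I-\W\W^\top)m(x)|^2q(x)\,dx\le Crd/n+\eta r^3/n .
\end{equation}

\noindent\textbf{Step 3} (Error at the design points). Let $\M$ have rows $m(x_t)^\top$, and put $\bE=\Y-\M$. Each row of $\M$ is a combination of the atoms of $b$, so $\M$ has rank at most $r$. By Weyl's inequality,
\[
\|\J\M(\I-\W\W^\top)\|\le\|\J\Y(\I-\W\W^\top)\|+\|\J\bE\|\le2\|\J\bE\| .
\]
Splitting $\M$ into $\J\M$ and $(\I-\J)\M$, we obtain
\begin{equation}\label{eq:design}
\|\M(\I-\W\W^\top)\|_\tF^2\le4r\|\J\bE\|^2+\|(\I-\J)\M\|_\tF^2 .
\end{equation}

Condition on $\U$, $\psi$ and all the $x_t$. This fixes $\J$, whose rank is at most $r(K+1)$. The rows of $\bE$ are independent and centered. Each is the sum of $b_t-m(x_t)$ and an independent Gaussian vector with covariance at most $\I$. By Hoeffding's lemma, $u^\top\bE v$ is sub-Gaussian with variance proxy $1+R^2$ for all unit vectors $u,v$. A union bound over $1/4$-nets of the unit spheres in the range of $\J$ and in $\R^d$ gives
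\begin{equation}\label{eq:JE}
\E\|\J\bE\|^2\le C\{d+r(K+1)\}.
\end{equation}

\noindent\textbf{Step 4} (Approximation by the features). In this step $F=q/\phi$, and $\tilde F,\hat F,\bPi_\ell,\varepsilon$ refer to the first call of Algorithm \ref{alg:low}. By Bayes' formula and \eqref{eq:herm},
\[
N(x):=m(x)F(x)=\sum_{\ell\ge0}\langle\cS_\ell,\cH_\ell(x)\rangle/\ell!,\qquad \cS_\ell=\E_\Gamma(b\otimes a^{\otimes\ell}),
\]
where the contraction is over the last $\ell$ modes. Define
\[
\cT_\ell=\E_\Gamma(b\otimes\bPi_\ell a^{\otimes\ell}),\qquad \tilde N=\sum_{\ell=0}^K\langle\cT_\ell,\bar\cH_\ell\rangle/\ell! .
\]
Each term of $\tilde N$ is a linear function of $\Q_\ell^\top\bar\cH_\ell$. Hence $\tilde N/\hat F=\B\psi$ for some matrix $\B$.

We have $\cT_0=\cS_0$. For $1\le\ell\le K$, Lemma \ref{lem:lin}(b) and Theorem \ref{thm:det}(a) give
\[
\|\cS_\ell-\cT_\ell\|_\tF^2\le\|\bSig\|\;\E_\Gamma\|(\I-\bPi_\ell)a^{\otimes\ell}\|_\tF^2\le4e^{R^2}r\tau\varepsilon\,\ell! .
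\]
Lemma \ref{lem:noise} holds conditionally on $\U$. Together with Lemma \ref{lem:synth} and the Cauchy--Schwarz inequality, it yields
\begin{equation}\label{eq:N}
\E\|\tilde N-N\|_{L^2}^2\le\eta r\,\E(\tau\varepsilon)+\frac\eta n\le\eta\sqrt{\frac{rd}n}\sqrt{\frac{r^3}n}+\frac\eta n .
\end{equation}

Let $\Omega=\{\Lambda^{-1}\le F\le\Lambda\}$. On $\Omega$ we have $|\hat F-F|\le|\tilde F-F|$ and $q\le\Lambda\phi$. Moreover,
\[
m-\B\psi=\{m(\hat F-F)+N-\tilde N\}/\hat F,\qquad |m|\le R,\qquad \hat F\ge\Lambda^{-1}.
\]
It follows that
\[
\int_\Omega|m-\B\psi|^2q\le2\Lambda^3\big(R^2\|\tilde F-F\|_{L^2}^2+\|\tilde N-N\|_{L^2}^2\big).
\]
The quantity $\|(\I-\J)\M\|_\tF^2$ is at most $\sum_t|m(x_t)-\B\psi(x_t)|^2$, and it is also at most $nR^2$. We use the first bound when all $x_t$ lie in $\Omega$, and the second otherwise. By Lemma \ref{lem:tail}, the second case has probability at most $2n^{-2}$. Theorem \ref{thm:low} and \eqref{eq:N} now give
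\begin{equation}\label{eq:approx}
\frac1n\E\|(\I-\J)\M\|_\tF^2\le\eta\sqrt{\frac{rd}n}\sqrt{\frac{r^3}n}+\frac{\eta r^3}n\le\frac{rd}n+\frac{\eta r^3}n .
\end{equation}
The last inequality is $uv\le u^2+v^2$ with $u=\sqrt{rd/n}$, so the whole factor $\eta$ falls on the second term.

\medskip\noindent\textbf{Step 5} (From the design points to the population). Write $m(x)=\B_0\pi(x)$. Here the columns of $\B_0$ are the values of $b$ at the atoms of $\Gamma$, and $\pi(x)$ is the vector of posterior probabilities. Thus $|\pi|\le1$ and $\|\B_0\|_\tF^2\le rR^2$. Put
\[
\G=\int\pi\pi^\top q,\qquad \hat\G=\frac1n\sum_t\pi(x_t)\pi(x_t)^\top,\qquad \lambda=\frac{64\log n}n\le1 .
\]
Given $\U$, the matrices
\[
(\G+\lambda\I)^{-1/2}\{\pi(x_t)\pi(x_t)^\top+\lambda\I\}(\G+\lambda\I)^{-1/2}
\]
are independent and positive semidefinite, with mean $\I$ and norm at most $2/\lambda$. By the matrix Chernoff bound \cite{T12}, their average has an eigenvalue below $1/2$ with probability at most $re^{-n\lambda/16}\le n^{-3}$. Outside this event, $\G\preceq2\hat\G+\lambda\I$, and therefore
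\[
\int|(\I-\W\W^\top)m|^2q\le\frac2n\|\M(\I-\W\W^\top)\|_\tF^2+\lambda rR^2 .
\]
On the exceptional event the left side is at most $R^2$. Combining this with \eqref{eq:design}, \eqref{eq:JE} and \eqref{eq:approx} proves \eqref{eq:goal}, and hence (a). \qed

\subsection{Proof of Theorem \ref{thm:lower}}

Let $d'=d-r\ge d/2$ and $h^2=c_0r^2d'/n\le1$, where $c_0$ is a small constant. For $\omega=(\omega_1,\dots,\omega_r)\in\{\pm1\}^{r\times d'}$, let $f_\omega$ be the mixture with equal weights and centers
\[
\theta_j=2^{-1/2}\big(e_j,\;h\omega_j/\sqrt{d'}\big)\in\R^r\times\R^{d'},\qquad 1\le j\le r .
\]
All centers have norm at most one. Let $\rho$ denote Hamming distance.

\emph{Separation.} For a symmetric matrix $\A$ with $\|\A\|_\tF=1$, put $T(x)=x^\top\A x-{\rm tr}\,\A$. Under any $f_\omega$, the mean of $T$ is $\langle\A,\cM_2\rangle$, and its second moment is
\[
\E_\Gamma\{(\theta^\top\A\theta)^2+4|\A\theta|^2+2\}\le7 .
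\]
By the Cauchy--Schwarz inequality, $\{\int T(f_\omega-f_{\omega'})\}^2\le28H^2(f_\omega,f_{\omega'})$. We maximize over $\A$ and keep one off-diagonal block of $\cM_2$. This gives
\[
28H^2(f_\omega,f_{\omega'})\ge\|\cM_2(\omega)-\cM_2(\omega')\|_\tF^2\ge\frac{h^2}{r^2d'}\,\rho(\omega,\omega')=\frac{c_0}n\,\rho(\omega,\omega').
\]

\emph{Neighbors.} If $\rho(\omega,\omega')=1$, a single center moves from $\theta$ to $\theta'$, with $|\theta-\theta'|^2=2h^2/d'$. Let $\bar\theta$ be the mean of $f_\omega$, and put $u=\theta-\bar\theta$ and $u'=\theta'-\bar\theta$. Both have norm at most $2$. By \eqref{eq:jensen} and \eqref{eq:herm},
\[
H^2(f_\omega,f_{\omega'})\le\int\frac{(f_\omega-f_{\omega'})^2}{f_\omega}
\le\frac{e^{1/2}}{r^2}\sum_{\ell\ge1}\frac{\|u^{\otimes\ell}-u'^{\otimes\ell}\|_\tF^2}{\ell!}\le\frac{Ch^2}{r^2d'}=\frac{Cc_0}n .
\]
For small $c_0$, the laws of the $6n$ observations are therefore within $1/2$ in total variation.

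Assouad's lemma \cite[Theorem 2.12]{Tsy} now shows that every estimator $\hat\omega$ has $\max_\omega\E\rho(\hat\omega,\omega)\ge rd'/4$. Given $\hat f$, let $\hat\omega$ minimize $H(\hat f,f_\omega)$, so that $H(f_{\hat\omega},f_\omega)\le2H(\hat f,f_\omega)$. The separation bound completes the proof. \qed

\subsection{Proof of Corollary \ref{cor}}

We have $rd/n\asymp\min\{kd/n,\sqrt{d/n}\}$. The condition $d\ge r^2n^\delta$ makes $\eta r^3$ at most a constant multiple of $rd$. If $r=k$, apply Theorem \ref{thm:high}(a). Otherwise $r\ge\frac12\sqrt{n/d}$, so $1/r\le4rd/n$, and we apply Theorem \ref{thm:high}(b). For $n\ge2$ the same condition gives $d\ge2r$, so Theorem \ref{thm:lower} supplies the lower bound. The last claim follows from $r^2\le n/d$. \qed

\subsection{Proof of Proposition \ref{prop:ld}}

The half-space $\{x:\langle v,x\rangle\ge R_n\}$ has probability at least $w/4$ under $f_v$ and at most $1/n$ under $\phi$. Hence $H^2(f_v,\phi)\ge(\sqrt{w/4}-n^{-1/2})^2\ge w/5$ for large $n$.

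Let $\Theta,\Theta'$ be independent copies of the $n\times d$ matrix of latent centers under $\mathbb P$, and put $\kappa=nw^2=d/R_n^6$. By the formula for additive Gaussian models \cite[Theorem 2.6]{KWB}, the supremum of $(\E_{\mathbb P}p-\E_{\mathbb Q}p)^2/{\rm Var}_{\mathbb Q}(p)$ over polynomials of degree at most $\kappa$ equals
\[
\sum_{1\le j\le\kappa}\E\langle\Theta,\Theta'\rangle^j/j!=\sum_{1\le i\le\kappa/2}c_i\,\E y^{2i} .
\]
Here $y=R_n^2\langle v,v'\rangle$, and $c_i\ge0$ is the coefficient of $t^{2i}$ in $\{1+w^2(\cosh t-1)\}^n$. For $|t|\le1$ this series is at most $e^{\kappa t^2}$. Taking $t^2=i/\kappa$ gives $c_i\le(e\kappa/i)^i$. Also $\E y^{2i}\le(2iR_n^4/d)^i$. The sum is therefore at most $\sum_{i\ge1}(2e/R_n^2)^i=o(1)$. \qed

\section{Technical Lemmas}

\begin{Lemma}\label{lem:lin}
(a) Let $\A\succeq0$, let $\hat\A$ be symmetric, and let $\bP$ project onto the leading $r$ eigenvectors of $\hat\A$. Then $\|(\I-\bP)\A(\I-\bP)\|\le\lambda_{r+1}(\A)+2\|\hat\A-\A\|$.

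(b) Random vectors $u,v$ satisfy $\|\E(u\otimes v)\|_\tF^2\le\|\E uu^\top\|\;\E|v|^2$.
\end{Lemma}

\begin{proof}
For a unit vector $x$ in the range of $\I-\bP$, we have $x^\top\A x\le\lambda_{r+1}(\hat\A)+\|\hat\A-\A\|$. Part (a) follows by Weyl's inequality. For (b), each coordinate $v_i$ satisfies
\[
|\E uv_i|^2=\sup_{|x|=1}\{\E\langle x,u\rangle v_i\}^2\le\|\E uu^\top\|\,\E v_i^2 ,
\]
and we sum over $i$.
\end{proof}

\begin{Lemma}\label{lem:noise}
In Algorithm \ref{alg:low}, if $s\le2r$ and $r^3\le n$, then $\E\varepsilon^2\le\eta r^2/n$ for every $\Gamma\in\cG_{\infty,s}$.
\end{Lemma}

\begin{proof}
We use the following bound of Tropp \cite{T16}. If $\mathbf S=\sum_t\mathbf S_t$ is a sum of independent centered $p\times p$ matrices, then for an absolute constant $C$,
\[
\E\|\mathbf S\|^2\le C\log^2(2p)\big\{\|\E\mathbf S\mathbf S^\top\|+\|\E\mathbf S^\top\mathbf S\|+\E\max_t\|\mathbf S_t\|^2\big\}.
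\]

Condition on $\Q_{j-1}$ and take $\mathbf S_t=(\alpha_t\beta_t^\top-\A_j)/n'$, so that $p\le2r^2$. Symmetrizing does not increase the norm, so $\|\hat\A_j-\A_j\|\le\|\mathbf S\|$. Given $\theta$, the vectors $\alpha$ and $\beta$ are independent with mean $u_j$. Their second moment matrices are at most $\nu\I$, where
\[
\nu=(2j+R^2)^j\le e^{R^2/2}(2e)^jj! .
\]
Hence $\|\E\mathbf S\mathbf S^\top\|\le\|\E|\beta|^2\alpha\alpha^\top\|/n'\le p\nu^2/n'$, and the same bound holds for $\|\E\mathbf S^\top\mathbf S\|$.

Given $\theta$, both $\alpha$ and $\beta$ are Gaussian polynomials of degree at most $j$. By \eqref{eq:hyper}, their conditional eighth moments are at most $(7^jp\nu)^4$. Therefore
\[
\E\max_t|\alpha_t|^2|\beta_t|^2\le\big(n'\,\E|\alpha|^8|\beta|^8\big)^{1/4}\le n'^{1/4}49^jp^2\nu^2 .
\]
Also $\|\A_j\|\le p\nu$, and $p\le2n^{2/3}\le Cn'^{3/4}$. It follows that $\E\max_t\|\mathbf S_t\|^2\le C\,49^jp\nu^2/n'$. Altogether, $\E\|\hat\A_j-\A_j\|^2\le\eta r^2(j!)^2/n$. Summing over $j\le K$ completes the proof.
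\end{proof}

\begin{Lemma}\label{lem:synth}
Let $G=\sum_{\ell\ge0}\langle\cS_\ell,\cH_\ell\rangle/\ell!$ be scalar- or vector-valued, with $\|\cS_\ell\|_\tF\le R^{\ell+1}$. Let $\cT_0,\dots,\cT_K$ be fixed tensors, and put
\[
\tilde G=\sum_{\ell\le K}\frac{\langle\cT_\ell,\bar\cH_\ell\rangle}{\ell!},\qquad \Delta=\sum_{\ell\le K}\frac{4^\ell\|\cS_\ell-\cT_\ell\|_\tF^2}{\ell!}.
\]
Then, in expectation over the seeds, $\E\|\tilde G-G\|_{L^4}^2\le C\Delta+\eta/n$.
\end{Lemma}

\begin{proof}
Let $G^\circ=\sum_{\ell\le K}\langle\cT_\ell,\cH_\ell\rangle/\ell!$, and set $\cT_\ell=0$ for $\ell>K$. By \eqref{eq:herm}, \eqref{eq:hyper}, the Cauchy--Schwarz inequality and the choice of $K$,
\[
\|G^\circ-G\|_{L^4}^2\le\Big(\sum_{\ell\ge0}\frac{3^{\ell/2}\|\cS_\ell-\cT_\ell\|_\tF}{\sqrt{\ell!}}\Big)^2\le4\Big(\Delta+\frac{R^2}n\Big).
\]
The difference $\tilde G-G^\circ$ is a polynomial in $x$ of degree at most $K$. For each $x$, it is a sum of independent centered terms, one for each seed. Using \eqref{eq:hyper}, then \eqref{eq:split} with $\theta=0$, and $\ell^\ell\le e^\ell\ell!$, we get
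\[
\E\|\tilde G-G^\circ\|_{L^4}^2\le\frac{3^K}n\sum_{\ell=1}^K\frac{\ell^\ell\|\cT_\ell\|_\tF^2}{(\ell!)^2}\le\frac{(3e)^K}n\big(2\Delta+2R^2e^{R^2}\big).
\]
Since $(3e)^K\le\eta\le Cn$, the result follows.
\end{proof}

\begin{Lemma}\label{lem:tail}
Let $F=f_\Gamma/\phi$, with $\Gamma$ supported in the ball of radius $R$, and let $\Omega=\{\Lambda^{-1}\le F\le\Lambda\}$. Then $\Omega^c$ has probability at most $2n^{-3}$ under both $\phi$ and $f_\Gamma$. Moreover, let $\hat F$ be the truncation of a function $\tilde F$ to $[\Lambda^{-1},\Lambda]$, and let $\hat f$ be the density proportional to $\hat F\phi$. Then
\[
H^2(\hat f,f_\Gamma)\le C\|\tilde F-F\|_{L^4}^2+C/n .
\]
\end{Lemma}

\begin{proof}
Put $t=\sqrt{6\log n}$. By \eqref{eq:jensen}, $F(x)<\Lambda^{-1}$ implies $\langle\bar\theta,x\rangle<-Rt$. This has probability at most $e^{-t^2/2}=n^{-3}$ under $\phi$. The same bound holds under $f_\Gamma$, because $f_\Gamma\le\phi$ on $\{F<\Lambda^{-1}\}$.

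For $u>0$, Jensen's inequality gives $\int F^{u+1}\phi\le e^{u(u+1)R^2/2}$. Taking $u=t/R$, we get
\[
\int_{F>\Lambda}\phi\le\int_{F>\Lambda}f_\Gamma\le\Lambda^{-u}e^{u(u+1)R^2/2}=n^{-3}.
\]

On $\Omega$ we have $(\sqrt{\hat F}-\sqrt F)^2\le(\tilde F-F)^2/F$. By \eqref{eq:jensen}, $\|1/F\|_{L^2}\le e^{3R^2/2}$. Hence
\[
\int(\sqrt{\hat F}-\sqrt F)^2\phi\le e^{3R^2/2}\|\tilde F-F\|_{L^4}^2+2n^{-3}(\Lambda+1).
\]
Since $\sqrt F$ has unit norm in $L^2(\phi)$, rescaling $\sqrt{\hat F}$ to unit norm at most doubles its distance to $\sqrt F$.
\end{proof}

\begin{Lemma}\label{lem:proj}
In the notation of the proof of Theorem \ref{thm:high}, suppose that the range of $\V$ contains that of $\U$. Then
\[
H^2(f_\V,f_\Gamma)\le C\|\bSig\|_\tF^2+\int|(\I-\V\V^\top)m|^2q,\qquad \int|m|^2q\le C\|\bSig\| .
\]
\end{Lemma}

\begin{proof}
Let $\bar a=\E_\Gamma a$. By \eqref{eq:jensen}, for all $a,a'$ in the ball of radius $R$,
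\begin{equation}\label{eq:kernel}
\int\frac{\phi(x-a)\phi(x-a')}{q(x)}\,dx\le e^{R^2/2}e^{\langle a-\bar a,\,a'-\bar a\rangle}\le e^{9R^2/2}.
\end{equation}
Bayes' formula gives $m(x)q(x)=\E_\Gamma\{b\,\phi(x-a)\}$. By Lemma \ref{lem:lin}(b),
\[
|m(x)|^2q(x)\le\|\bSig\|\,\E_\Gamma\phi(x-a)^2/q(x).
\]
Integrating and using \eqref{eq:kernel} proves the second claim.

Under both $f_\Gamma$ and $f_\V$, the vector $x$ has density $q$. So $H^2(f_\V,f_\Gamma)$ is the $q$-average of the squared Hellinger distance between the two conditional laws of the remaining coordinates. Under $f_\Gamma$ this law is $\nu_x*\phi$, where $\nu_x$ is the posterior law of $b$. Under $f_\V$ it is the same with $b$ replaced by $\V\V^\top b$.

Let $b,b'$ be independent draws from $\nu_x$, and write $m=m(x)$. The variable $\langle b-m,b'-m\rangle$ has mean zero and absolute value at most $4R^2$. Therefore
\[
H^2\big(\nu_x*\phi,\,N(m,\I)\big)\le\chi^2\big(\nu_x*\phi\,\|\,N(m,\I)\big)=\E e^{\langle b-m,b'-m\rangle}-1\le\tfrac12e^{4R^2}\|{\rm Cov}(\nu_x)\|_\tF^2 .
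\]
The same bound holds for the projected law and its mean $\V\V^\top m$, since projection does not increase the Frobenius norm of the covariance. In addition,
\[
H^2\{N(m,\I),N(\V\V^\top m,\I)\}\le|(\I-\V\V^\top)m|^2/4 .
\]

Finally, $0\preceq{\rm Cov}(\nu_x)\preceq\E(bb^\top\mid x)$. By Bayes' formula and \eqref{eq:kernel},
\[
\int\|{\rm Cov}(\nu_x)\|_\tF^2\,q\le\int\|\E(bb^\top\mid x)\|_\tF^2\,q\le e^{9R^2/2}\,\E_{\Gamma\otimes\Gamma}\langle b,b'\rangle^2=e^{9R^2/2}\|\bSig\|_\tF^2 .
\]
The first claim follows from the triangle inequality through the two Gaussian laws.
\end{proof}

\end{document}
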